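\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bw}{\bigwedge}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sdet}{\operatorname{sdet}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\det}{\operatorname{det}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
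\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmgen}{Theorem on General Matrices}
\newtheorem*{thmsym}{Theorem on Symmetric Matrices}
\newtheorem*{thmskew}{Theorem on Skew-symmetric Matrices}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Characters of equivariant $\D$-modules: a short proof]{A short proof of the character formulas for equivariant $\D$-modules on spaces of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, uniform proof of Raicu's formulas for the characters of the simple $\GL$-equivariant holonomic $\D$-modules on general, symmetric and skew-symmetric matrices. Bott's theorem, applied to the normal bundle of an orbit, bounds each character from above and from below, and the Fourier transform supplies the one missing inequality. We also recover the descriptions of these modules by pole order filtrations and by local cohomology.
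\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a space of general, symmetric or skew-symmetric complex matrices, and let $G$ be the corresponding group of row and column operations. There are finitely many simple $G$-equivariant holonomic $\D$-modules on $X$, and the Riemann--Hilbert correspondence lists them. It does not describe their \defi{characters}, that is, their decompositions into irreducible $G$-representations. These were found by Raicu \cite{Rai16}. His formulas gave counterexamples to a conjecture of Levasseur, and they are used to identify the composition factors of local cohomology with determinantal and Pfaffian support \cite{RW16}. In this paper we prove them by a short argument that treats the three spaces together.

We write $S=\bb{C}[X]$, and $O_k\subset X$ for the orbit of matrices of rank $k$. The simple $\D$-module attached to the trivial local system on $O_k$ is denoted $\mc{L}(\ol{O}_k)$. For symmetric matrices and $k>0$ there is one more irreducible equivariant local system on $O_k$, and we denote its simple module by $\mc{L}(\ol{O}_k;1/2)$. We let $\bb{Z}^n_{\dom}$ be the set of \defi{dominant weights} $\la=(\la_1\geq\cdots\geq\la_n)$, with the convention that $\la_i=\infty$ for $i\leq 0$ and $\la_i=-\infty$ for $i>n$. We write $S_\la$ for the Schur functor, $(a^k)$ for the sequence $(a,\dots,a)$ of length $k$, and $\equiv$ for congruence modulo $2$. Throughout, $W$ and $W'$ are vector spaces of dimensions $n$ and $m\geq n$. The model for all the statements is the square case.

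\begin{theorem}\label{thm:square}
Let $X=W'\oo W$ with $m=n$. Put $F_{-1}=0$ and $F_s=\langle\det^{-s}\rangle_{\D}\subset S_{\det}$. Then $F_n=S_{\det}$, and for $s=0,\dots,n$ we have
\[F_s/F_{s-1}=\mc{L}(\ol{O}_{n-s})=\bigoplus_{\substack{\la\in\bb{Z}^n_{\dom}\\ \la_s\geq s\geq\la_{s+1}}}S_\la W'\oo S_\la W.\]
\end{theorem}

\subsection*{The three spaces of matrices}

Theorem~\ref{thm:square} and the three theorems below are the main results of \cite{Rai16}. For general matrices we define
\begin{gather*}
\mc{A}(s)=\{\la\in\bb{Z}^n_{\dom}:\la_s\geq s+m-n,\ \la_{s+1}\leq s\},\\
\la(s)=(\la_1-(m-n),\dots,\la_s-(m-n),s^{m-n},\la_{s+1},\dots,\la_n)\in\bb{Z}^m\quad\text{for }\la\in\bb{Z}^n.
\end{gather*}

\begin{thmgen}
Let $X=W'\oo W$ and $G=\GL(W')\times\GL(W)$. The simple equivariant holonomic $\D$-modules are $A_s=\mc{L}(\ol{O}_{n-s})$ for $s=0,\dots,n$, and
\[A_s=\bigoplus_{\la\in\mc{A}(s)}S_{\la(s)}W'\oo S_\la W.\]
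If $m>n$ then $A_s=H^{\codim O_{n-s}}_{\ol{O}_{n-s}}(S)$, and for $s\geq 1$ also $A_s=H^{1+s(m-n)}_{\ol{O}_{n-1}}(S)$.
\end{thmgen}

(The last equality needs $s\geq1$, because $\ol{O}_{n-1}$ has codimension at least two.) For symmetric matrices we define
\begin{align*}
\mc{C}^1(s)&=\{\la\in\bb{Z}^n_{\dom}:\la_i\equiv s+1\text{ for all }i,\ \la_s\geq s+1\geq\la_{s+2}\},\\
\mc{C}^2(s)&=\{\la\in\bb{Z}^n_{\dom}:\la_i\equiv s+1\text{ for }i\leq s,\ \la_i\equiv s\text{ for }i>s,\ \la_s\geq s+1,\ \la_{s+1}\leq s\}.
\end{align*}

\begin{thmsym}
Let $X=\Sym^2W$ and $G=\GL(W)$. The simple equivariant holonomic $\D$-modules are $C^1_n=C^2_n=\mc{L}(\{0\})$ and
\[C^j_s=\begin{cases}\mc{L}(\ol{O}_{n-s})&\text{if }j\equiv s,\\ \mc{L}(\ol{O}_{n-s};1/2)&\text{if }j\equiv s+1,\end{cases}\qquad s=0,\dots,n-1,\quad j=1,2.\]
Their characters are $C^j_s=\bigoplus_{\la\in\mc{C}^j(s)}S_\la W$. Let $\sdet$ be the symmetric determinant, and put $F_{-1}=0$ and $F_t=\langle\sdet^{-t/2}\rangle_{\D}$ for $t=0,\dots,n+1$. Then $C^2_0=F_0=S$, and $C^1_s=F_{s+1}/F_{s-1}$ for $s=0,\dots,n$.
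\end{thmsym}

For skew-symmetric matrices we put $h=\lfloor n/2\rfloor$, and we let $\mc{B}(s)$ be the set of $\la\in\bb{Z}^n_{\dom}$ with
\[
\begin{array}{ll}
\la_{2s}\geq 2s-1,\quad\la_{2s+1}\leq 2s,\quad\la_{2i-1}=\la_{2i}\text{ for all }i&\text{if }n=2h,\\[2pt]
\la_{2s+1}=2s,\quad\la_{2i-1}=\la_{2i}\text{ for }i\leq s,\quad\la_{2i}=\la_{2i+1}\text{ for }i>s&\text{if }n=2h+1.
\end{array}
\]

\begin{thmskew}
Let $X=\bw^2W$ and $G=\GL(W)$. The simple equivariant holonomic $\D$-modules are $B_s=\mc{L}(\ol{O}_{2h-2s})$ for $s=0,\dots,h$, and
\[B_s=\bigoplus_{\la\in\mc{B}(s)}S_\la W.\]
If $n$ is odd and $s\geq1$, then $B_s=H^{\codim O_{2h-2s}}_{\ol{O}_{2h-2s}}(S)=H^{2s+1}_{\ol{O}_{2h-2}}(S)$. If $n$ is even, then $B_s=F_s/F_{s-1}$, where $F_{-1}=0$, $F_s=\langle\Pf^{-2s}\rangle_{\D}\subset S_{\Pf}$, and $\Pf$ is the Pfaffian.
\end{thmskew}

\subsection*{Strategy of the proof, and earlier work}

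Let $M$ be a simple module whose support is the closure of $O=O_{n-q}$. Away from the boundary of $O$, the module $M$ is filtered by twists of symmetric powers of the normal bundle of $O$. The orbit is affine over a Grassmannian (or a product of two), so Bott's theorem gives the cohomology of the graded pieces. There is a constant $c$, depending only on $X$, for which this yields two facts.
\begin{itemize}
\item {\bf An upper bound.} The module $M$ is multiplicity free, and its highest weights belong to an explicit list. All of them satisfy $\la_q\geq q+c$.
\item {\bf A lower bound.} Every dominant weight of the list with $\la_{q+1}\leq q+c$ occurs in $M$. Indeed, such a weight appears neither in higher cohomology nor in a module with smaller support.
\end{itemize}
The upper bound for the Fourier transform of $M$ gives one more inequality, which cuts the list down to the stated answer. Any weight of the answer not covered by the lower bound is visible in a localization of $S$.

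The proof in \cite{Rai16} also uses Grassmannians and the Fourier transform, but it first computes the entire Euler characteristic of the direct image from each orbit. This requires a formula from \cite{Rai17} for direct images along a resolution of singularities, a generalized Pieri rule, limits of virtual representations, and a separate signed enumeration for each of the three spaces. None of these is needed here. The identifications with local cohomology are deduced in \cite{Rai16} from the calculations of \cite{RWW14,RW14,RW16}; we obtain them directly.

Two ideas are taken from \cite{Rai16}, and we reprove what we use. One is to play the Fourier transform against the ordering of supports, of which Step~2 in Section~\ref{sec:characters} is a version. The other is the passage from characters to pole order filtrations in Section~\ref{subsec:pole}. The filtration by the normal bundle is classical, and is familiar in representation theory from flag varieties; see \cite{Kem78,HMSW87}. Among later works, L\H{o}rincz and Walther \cite{LW19} show that simple equivariant $\D$-modules on spherical varieties are multiplicity free, and L\H{o}rincz and Yang \cite{LY25} describe filtrations of localizations, one isotypic component at a time, in terms of $b$-functions. We use neither result. We know of no proof of the three theorems in full other than that of \cite{Rai16}.

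\subsection*{Organization}

Section~\ref{sec:prelim} states the standard facts that we use. Section~\ref{sec:orbit} proves the two bounds, and Section~\ref{sec:characters} deduces the characters. Section~\ref{sec:realizations} treats pole order filtrations and local cohomology.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is any one of the three spaces, and
\[c=m-n\ \text{ (general)},\qquad c=1\ \text{ (symmetric)},\qquad c=-1\ \text{ (skew-symmetric)}.\]
With this choice, $\GL(W)$ acts on the top exterior power $\det(X)$ with weight $((n+c)^n)$.

\subsection{Representation theory {\cite[Ch.~2]{Wey03}}}

We write $\bla$ for a weight of $G$ and $\la\in\bb{Z}^n$ for its $\GL(W)$-component. Thus $\bla=(\la',\la)\in\bb{Z}^m\times\bb{Z}^n$ for general matrices, and $\bla=\la$ otherwise. We say that a dominant weight $\bla$ \defi{occurs} in a rational representation if the irreducible representation with highest weight $\bla$ is a summand of it. Cauchy's formulas \cite[Cor.~2.3.3, Prop.~2.3.8]{Wey03} read
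\begin{equation}\label{eq:cauchy}
\begin{gathered}
\Sym(W'\oo W)=\bigoplus_{\mu}S_\mu W'\oo S_\mu W,\\
\Sym(\Sym^2W)=\bigoplus_{\mu_i\text{ even}}S_\mu W,\qquad
\Sym\bigl(\textstyle\bw^2W\bigr)=\displaystyle\bigoplus_{\mu_{2i-1}=\mu_{2i}}S_\mu W,
\end{gathered}
\end{equation}
where $\mu$ runs over partitions with at most $n$ parts, padded with zeros. Dualizing, and inverting $\det$ (when $m=n$), $\sdet$, or $\Pf$ (when $n$ is even), we get the following sums over $\la\in\bb{Z}^n_{\dom}$:
\begin{equation}\label{eq:loc}
\begin{aligned}
S_{\det}&=\bigoplus_{\la}S_\la W'\oo S_\la W,&\qquad S_{\Pf}&=\bigoplus_{\la_{2i-1}=\la_{2i}}S_\la W,\\
S_{\sdet}&=\bigoplus_{\la_i\text{ even}}S_\la W,& S_{\sdet}\cdot\sdet^{1/2}&=\bigoplus_{\la_i\text{ odd}}S_\la W.
\end{aligned}
\end{equation}
Each of $\det^{-t}$, $\Pf^{-t}$ and $\sdet^{-t/2}$ spans the summand with $\la=(t^n)$.

\subsection{Bott's theorem {\cite[Cor.~4.1.9]{Wey03}}}

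Let $0\to\mc{R}\to W\oo\mc{O}\to\mc{Q}\to0$ be the tautological sequence on the Grassmannian $\bb{G}(k,W)$ of $k$-dimensional subspaces of $W$.

\begin{theorem}[Bott]\label{thm:bott}
Let $\alpha\in\bb{Z}^{n-k}_{\dom}$ and $\beta\in\bb{Z}^k_{\dom}$. Put $\nu=(\alpha,\beta)\in\bb{Z}^n$ and $\mc{V}_\nu=S_\alpha\mc{Q}\oo S_\beta\mc{R}$. If the sequence $(\nu_i-i)_i$ has a repetition, then $\mc{V}_\nu$ has no cohomology. Otherwise, write its decreasing rearrangement as $(\la_i-i)_i$, and let $\ell$ be the number of pairs $i<j$ with $\nu_i-i<\nu_j-j$. Then $H^\ell(\mc{V}_\nu)=S_\la W$, and the other cohomology groups vanish.
\end{theorem}

\subsection{$\D$-modules {\cite{HTT08}}}\label{subsec:dmod}

Let $\D$ be the Weyl algebra of $X$, and let $\tau:\mf{g}\to\D$ be the differential of the action of $G$. A $\D$-module is \defi{equivariant} if the action of $\mf{g}$ through $\tau$ integrates to a rational action of $G$. Since $G$ is connected, equivariant structures are unique and pass to subquotients; see \cite[\S2.1]{LW19}. The four modules in \eqref{eq:loc} are equivariant and holonomic. By a \defi{simple module} we always mean a simple equivariant holonomic $\D$-module. We use three standard facts.

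\smallskip
\noindent{\bf Classification} \cite[\S11.6]{HTT08}. Simple modules $M$ correspond bijectively to pairs consisting of an orbit $O=G/H$ and an irreducible representation of the component group of $H$. Let $\mc{E}$ be the equivariant connection on $O$ defined by this representation, and put
\[Z=\ol{O}\setminus O,\qquad U=X\setminus Z.\]
Then $M$ has support $\ol{O}$, and $M|_U$ is the $\D$-module direct image $i_+\mc{E}$ under the closed embedding $i:O\to U$. We write $\rk(M)=k$ if $O=O_k$.

For general and skew-symmetric matrices the stabilizers are connected. The stabilizer of a non-zero symmetric matrix with image $R\subset W$ has two components, distinguished by $\det(g|_R)=\pm1$. This gives the lists of simple modules in the three theorems.

\smallskip
\noindent{\bf Local cohomology} \cite[\S1.7, Thm.~3.2.3]{HTT08}. There is an exact sequence
\begin{equation}\label{eq:les}
0\lra H^0_Z(M)\lra M\lra H^0(U,M)\lra H^1_Z(M)\lra0,
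\end{equation}
and $H^j(U,M)=H^{j+1}_Z(M)$ for $j\geq1$. All these modules are equivariant and holonomic, and so they have finite length.

\smallskip
\noindent{\bf The normal filtration} \cite[\S\S1.5--1.6]{HTT08}. Let $\mc{I}$ be the ideal sheaf of $O$ in $U$, and let $\mc{N}$ be the normal bundle. For $t\geq-1$ let $\mc{K}_t\subset i_+\mc{E}$ be the subsheaf annihilated by $\mc{I}^{t+1}$. Then $i_+\mc{E}=\bigcup_t\mc{K}_t$, and
\begin{equation}\label{eq:gr}
\mc{K}_t/\mc{K}_{t-1}=\mc{E}\oo\det(\mc{N})\oo\Sym^t\mc{N}\qquad\text{for }t\geq0.
\end{equation}
Indeed, $\mc{K}_0=\mc{E}\oo\det(\mc{N})$ by the definition of $i_+$. Locally, $i_+\mc{E}$ consists of the polynomials in the normal derivatives with coefficients in $\mc{K}_0$, and $\mc{K}_t$ is the part of degree at most $t$. The isomorphism \eqref{eq:gr} is induced by the action of vector fields, so it is $G$-equivariant.

\subsection{The Fourier transform}

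The next lemma is well known; compare \cite[\S2.5]{Rai16} and \cite[\S4.3]{LW19}.

\begin{lemma}\label{lem:fourier}
There is a permutation $\mc{F}$ of the set of simple modules with the following property. If $\bla$ occurs in $M$, then a weight with $\GL(W)$-component $(n+c-\la_n,\dots,n+c-\la_1)$ occurs in $\mc{F}M$.
\end{lemma}

\begin{proof}
Choose coordinates $z_a$ on $X$ that are orthonormal for the form $\tr(xy^{T})$. If $\xi\in\mf{g}$ acts on $X$ by the matrix $(\xi_{ab})$, then $\xi^T$ acts by the transposed matrix, and $\tau(\xi)=-\sum\xi_{ab}z_b\partial_a$. The automorphism $\phi$ of $\D$ given by $z_a\mapsto\partial_a$, $\partial_a\mapsto-z_a$ therefore satisfies
\[\phi(\tau(\xi))=\tau(-\xi^T)+\tr(\xi|_X).\]
Let $\mc{F}M$ be the twist of $M$ by $\phi$. This operation is invertible, and it preserves simplicity and holonomicity. By the displayed formula $\mc{F}M$ is equivariant, with $g$ acting as $\det(g|_X)\cdot(g^T)^{-1}$ acts on $M$. So each irreducible summand $V$ of $M$ becomes $\det(X)\oo V^*$.
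\end{proof}

\section{Some cohomology calculations along an orbit}\label{sec:orbit}

Fix a simple module $M$, and keep the notation of Section~\ref{subsec:dmod}. Put $k=\rk(M)$ and $q=n-k$. We let $\Lambda(M)$ be the set of weights $\bnu$ of $G$, not necessarily dominant, such that
\begin{equation}\label{eq:Lambda}
\nu=(\alpha,\beta),\qquad\alpha\in\bb{Z}^q_{\dom},\qquad\beta\in\bb{Z}^{k}_{\dom},\qquad\alpha_q\geq q+c,
\end{equation}
and such that the further conditions in the table hold. The last column defines an integer $p=p(M)$ that is used in Section~\ref{sec:characters}. We list the module $C^1_n=C^2_n$ as $C^2_n$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l|c}
M&q&\text{further conditions}&p\\ \hline
A_s&s&\bnu=(\nu(s),\nu)&s\\
C^1_s,\ s<n&s&\alpha_i\equiv s+1,\quad\beta_i\equiv s+1&s+1\\
C^2_s&s&\alpha_i\equiv s+1,\quad\beta_i\equiv s&s\\
B_s,\ n\text{ even}&2s&\alpha_{2i-1}=\alpha_{2i},\quad\beta_{2i-1}=\beta_{2i}&2s\\
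B_s,\ n\text{ odd}&2s+1&\alpha_{2i-1}=\alpha_{2i}\ (i\leq s),\quad\alpha_{2s+1}=2s,\quad\beta_{2i-1}=\beta_{2i}&2s
\end{array}
\]
In every case an element $\bnu\in\Lambda(M)$ is determined by $\nu$.

For symmetric and skew-symmetric matrices, let $\bb{G}=\bb{G}(k,W)$ and $\mc{V}_{\bnu}=\mc{V}_\nu$. For general matrices, let $\bb{G}=\bb{G}(k,W')\times\bb{G}(k,W)$ and $\mc{V}_{\bnu}=\mc{V}_{\nu(s)}\boxtimes\mc{V}_\nu$. In this case we write $\mc{R}',\mc{Q}'$ for the tautological bundles of the first factor, and we combine Bott's theorem with the K\"unneth formula.

\begin{lemma}\label{lem:gr}
For every $j$ there is an isomorphism of $G$-representations
\[\bigoplus_{t\geq0}H^j(U,\mc{K}_t/\mc{K}_{t-1})=\bigoplus_{\bnu\in\Lambda(M)}H^j(\bb{G},\mc{V}_{\bnu}).\]
\end{lemma}

\begin{proof}
Write $X(\mc{R})$ for $\mc{R}'\oo\mc{R}$, $\Sym^2\mc{R}$ or $\bw^2\mc{R}$, according to the case, and define $X(\mc{Q})$ likewise. Let $\pi:O\to\bb{G}$ send a matrix to its image (to its column and row spaces, for general matrices). This identifies $O$ with the bundle of non-degenerate elements of $X(\mc{R})$, so $\pi$ is affine. The equivariant line bundle $\mc{E}$ is $\mc{O}_O$ for the trivial local system and $\pi^*\det(\mc{R})$ for the non-trivial one. Applying \eqref{eq:loc} to the fibers of $\pi$, we get
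\[\pi_*\mc{E}=\bigoplus_\beta S_\beta\mc{R},\qquad\text{or}\qquad\pi_*\mc{E}=\bigoplus_\beta S_\beta\mc{R}'\oo S_\beta\mc{R}\ \text{ for general matrices},\]
with $\beta$ as in the table.

Consider a point $\left(\begin{smallmatrix}x&0\\0&0\end{smallmatrix}\right)$ of $O$, with $x$ invertible of size $k$. The tangent space to $O$ there consists of the matrices whose lower right block vanishes. Hence $\mc{N}=\pi^*X(\mc{Q})$. The line bundle $\det X(\mc{Q})$ equals $\det(\mc{Q})^{q+c}$, with an extra factor $\det(\mc{Q}')^{q}$ for general matrices. So \eqref{eq:cauchy} shows that $\det X(\mc{Q})\oo\Sym X(\mc{Q})$ is
\[\bigoplus_\alpha S_\alpha\mc{Q},\qquad\text{or}\qquad\bigoplus_\alpha S_{(\alpha_1-c,\dots,\alpha_s-c,s^c)}\mc{Q}'\oo S_\alpha\mc{Q}\ \text{ for general matrices},\]
with $\alpha$ as in \eqref{eq:Lambda} and the table. The lemma now follows from \eqref{eq:gr} and the projection formula.
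\end{proof}

\begin{proposition}\label{prop:bounds}
Let $\widetilde M=H^0(U,M)$.
\begin{enumerate}
\item[(a)] We have $M\subset\widetilde M$. The representation $\widetilde M$ is multiplicity free, and every weight $\bla$ that occurs in it lies in $\Lambda(M)$. In particular $\la_q\geq q+c$.
\item[(b)] If $\bla\in\Lambda(M)$ is dominant and $\la_{q+1}\leq q+c$, then $\bla$ occurs in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The module $M$ is simple and is not supported in $Z$. So $H^0_Z(M)=0$, and $M\subset\widetilde M$ by \eqref{eq:les}. The module $\widetilde M$ is the union of the spaces $H^0(\mc{K}_t)$, and we have exact sequences of cohomology groups on $U$:
\begin{equation}\label{eq:step}
0\lra H^0(\mc{K}_{t-1})\lra H^0(\mc{K}_t)\lra H^0(\mc{K}_t/\mc{K}_{t-1})\lra H^1(\mc{K}_{t-1}).
\end{equation}
As $G$ is reductive, $\widetilde M$ is isomorphic to a subrepresentation of $\bigoplus_tH^0(\mc{K}_t/\mc{K}_{t-1})$. By Lemma~\ref{lem:gr} and Bott's theorem, the weights occurring in this sum are the dominant elements of $\Lambda(M)$, each with multiplicity one.

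(b) Suppose that $\bla$ occurs in $H^j(\bb{G},\mc{V}_{\bnu})$ for some $\bnu\in\Lambda(M)$. Then $(\la_i-i)_i$ is a rearrangement of $(\nu_i-i)_i$. Now
\[\nu_i-i\geq c\quad\text{for }i\leq q,\qquad\text{whereas}\qquad\la_i-i<c\quad\text{for }i>q.\]
So the rearrangement preserves the first $q$ positions, and hence also the last $n-q$. Both sequences decrease on each of these two blocks. It follows that $\nu=\la$, so $\bnu=\bla$ and $j=0$.

By Lemma~\ref{lem:gr}, $\bla$ therefore occurs in no $H^1(\mc{K}_t/\mc{K}_{t-1})$. By induction on $t$, it occurs in no $H^1(\mc{K}_t)$. It does occur in some $H^0(\mc{K}_t/\mc{K}_{t-1})$, so it occurs in $\widetilde M$ by \eqref{eq:step}.

Finally, let $M'$ be a composition factor of $\widetilde M/M=H^1_Z(M)$. It is supported in $Z$, so $q'=n-\rk(M')$ is larger than $q$. If $\bla$ occurred in $M'$, then part (a) for $M'$ would give $\la_{q+1}\geq\la_{q'}\geq q'+c>q+c$, contrary to the hypothesis. Hence $\bla$ occurs in $M$.
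\end{proof}

\section{The characters of the simple equivariant $\D$-modules}\label{sec:characters}

With $p=p(M)$ as in the table, define
\[\Sigma(M)=\{\bla\in\Lambda(M):\bla\text{ is dominant and }\la_{p+1}\leq p\}.\]
Reading the table row by row, we see that
\[\Sigma(A_s)=\{(\la(s),\la):\la\in\mc{A}(s)\},\qquad\Sigma(C^j_s)=\mc{C}^j(s),\qquad\Sigma(B_s)=\mc{B}(s).\]
Since $M$ is multiplicity free, the character formulas say that the weights occurring in $M$ are exactly those of $\Sigma(M)$. It is convenient to put $C^1_{-1}=C^2_0$; note that the definition of $\mc{C}^1(s)$ gives $\mc{C}^1(-1)=\mc{C}^2(0)$.

\begin{lemma}\label{lem:disjoint}
The sets $\Sigma(M)$ of the simple modules on $X$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $s<t$. A weight in $\mc{A}(s)\cap\mc{A}(t)$ would satisfy $t\leq\la_t\leq\la_{s+1}\leq s$. A weight in $\mc{B}(s)\cap\mc{B}(t)$ would satisfy $2t-1\leq\la_{2t}\leq\la_{2s+1}\leq2s$. A weight in $\mc{C}^1(s)\cap\mc{C}^1(t)$, where $-1\leq s<t\leq n$, would force $t\geq s+2$ by parity, and then $t+1\leq\la_t\leq\la_{s+2}\leq s+1$. All three are impossible. Lastly, for $0<s<n$ the set $\mc{C}^2(s)$ is the only one whose weights satisfy $\la_s\not\equiv\la_{s+1}$.
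\end{proof}

\begin{proof}[Proof of the character formulas]
\emph{Step 1: some weight with $\la_p\geq p$ occurs in $M$.} Suppose first that $M$ is $A_s$, or $C^2_s$, or $B_s$ with $n$ odd. Then
\begin{equation}\label{eq:easy}
p\leq q\qquad\text{and}\qquad p\leq q+c,
\end{equation}
so every weight occurring in $M$ has $\la_p\geq\la_q\geq q+c\geq p$. In the other two cases, Proposition~\ref{prop:bounds}(b) provides the weight $((s+1)^n)$ for $C^1_s$, and the weight $((2s)^{2s},(2s-1)^{n-2s})$ for $B_s$ with $n$ even.

\smallskip
\emph{Step 2: every weight occurring in $M$ lies in $\Sigma(M)$.} Put $r=\rk(\mc{F}M)$, and let $\bla$ occur in $M$. By Lemma~\ref{lem:fourier}, and Proposition~\ref{prop:bounds}(a) applied to $\mc{F}M$, we have $n+c-\la_{r+1}\geq(n-r)+c$. That is,
\begin{equation}\label{eq:upper}
\la_{r+1}\leq r.
\end{equation}
If $r<p$, the weight from Step~1 would give $p\leq\la_p\leq\la_{r+1}\leq r$, which is absurd. Hence
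\begin{equation}\label{eq:rank}
\rk(\mc{F}M)\geq p(M)\qquad\text{for every simple module }M.
\end{equation}
As $M$ runs over the simple modules, the numbers $p(M)$ and the numbers $\rk(M)$ form the same list up to order. For general, symmetric and skew-symmetric matrices respectively, this list is
\[0,1,\dots,n;\qquad\quad 0,1,1,2,2,\dots,n,n;\qquad\quad 0,2,\dots,2h.\]
Since $\mc{F}$ is a permutation, the two sides of \eqref{eq:rank} have the same sum over $M$. So $r=p$ for every $M$. Now \eqref{eq:upper} and Proposition~\ref{prop:bounds}(a) give $\bla\in\Sigma(M)$.

\smallskip
\emph{Step 3: every $\bla\in\Sigma(M)$ occurs in $M$.} If \eqref{eq:easy} holds, then $\la_{q+1}\leq\la_{p+1}\leq p\leq q+c$, and Proposition~\ref{prop:bounds}(b) applies. Otherwise $M$ is $C^1_s$, or $B_s$ with $n$ even. Then $\bla$ occurs in one of the modules \eqref{eq:loc}, and hence in one of its composition factors $M'$. By Step~2 we have $\bla\in\Sigma(M')$, so $M'=M$ by Lemma~\ref{lem:disjoint}.
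\end{proof}

\begin{remark}\label{rem:factors}
It follows from Lemma~\ref{lem:disjoint} that the character of an equivariant holonomic $\D$-module $L$ determines its composition factors. The multiplicity of $M$ in $L$ equals the multiplicity in $L$ of any one weight of $\Sigma(M)$.
\end{remark}

\section{Explicit realizations of the simple equivariant $\D$-modules}\label{sec:realizations}

We now prove the remaining assertions of the theorems in the Introduction.

\subsection{Pole order filtrations}\label{subsec:pole}

Let $L$ be one of the modules \eqref{eq:loc}. We list elements $g_0,\dots,g_e$ of $L$, by increasing pole order, together with simple modules $M_0,\dots,M_e$:
\begin{itemize}
\item for $S_{\det}$, the elements $\det^{-s}$ and the modules $A_s$, with $0\leq s\leq n$;
\item for $S_{\Pf}$, the elements $\Pf^{-2s}$ and the modules $B_s$, with $0\leq s\leq h$;
\item for $S_{\sdet}$ (resp.\ $S_{\sdet}\cdot\sdet^{1/2}$), the elements $\sdet^{-t/2}$ and the modules $C^1_{t-1}$, with $0\leq t\leq n+1$ and $t$ even (resp.\ odd).
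\end{itemize}
The weight of $g_i$ lies in $\Sigma(M_i)$. By \eqref{eq:loc} and Remark~\ref{rem:factors}, the composition factors of $L$ are $M_0,\dots,M_e$, each once, and a submodule of $L$ has $M_i$ as a factor if and only if it contains $g_i$. Since $g_{i-1}\in S\cdot g_i$, the factors of any submodule form an initial segment of $M_0,\dots,M_e$.

A composition series $0=L_{-1}\subset L_0\subset\cdots\subset L_e=L$ must therefore have $L_i/L_{i-1}=M_i$. The submodule $\langle g_i\rangle_{\D}\subset L_i$ has $M_0,\dots,M_i$ among its factors, so it equals $L_i$. This proves Theorem~\ref{thm:square} and the statements about the filtrations $F_\bullet$ for symmetric and skew-symmetric matrices.\qed

\subsection{Local cohomology}

Let $X$ be the space of general matrices with $m>n$, or of skew-symmetric matrices with $n$ odd.

Let $M$ be a simple module, with $O,Z,U$ as in Section~\ref{subsec:dmod}, and put $d=\codim O$. Every dominant $\bla\in\Lambda(M)$ lies in $\Sigma(M)$: for $A_s$ the dominance of $\la(s)$ forces $\la_{s+1}\leq s$, and for $B_s$ we have $\la_{2s+1}=2s$. Proposition~\ref{prop:bounds}(a) and the character formula then give $\widetilde M=M$.

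The module $L=H^d_{\ol{O}}(S)$ restricts on $U$ to $i_+\mc{O}_O=M|_U$, because $O$ is smooth. Since $H^j_{\ol{O}}(S)=0$ for $j<d$, the spectral sequence $H^a_Z(H^b_{\ol{O}}(S))\Rightarrow H^{a+b}_Z(S)$ gives $H^0_Z(L)=H^d_Z(S)$. This vanishes because $\codim Z>d$. So $L$ is a non-zero submodule of $H^0(U,L)=\widetilde M=M$, and therefore
\[H^{\codim O}_{\ol{O}}(S)=M.\]

Now take $M=S$. Then $U=O$ is the dense orbit, $\mc{K}_0=\mc{O}_U$, and $Z$ is $\ol{O}_{n-1}$ or $\ol{O}_{2h-2}$. Lemma~\ref{lem:gr} gives
\[H^{j+1}_Z(S)=H^j(U,\mc{O}_U)=\bigoplus_{\bnu\in\Lambda(S)}H^j(\bb{G},\mc{V}_{\bnu})\qquad\text{for }j\geq1.\]
For general matrices we have $\bnu=((0^c,\beta),\beta)$ with $\beta\in\bb{Z}^n_{\dom}$. By Bott's theorem, $\mc{V}_{\bnu}$ has cohomology exactly when no $\beta_i-i$ lies in $\{0,\dots,c-1\}$, that is, when $\beta\in\mc{A}(s)$ for some $s$. The cohomology is then $S_{\beta(s)}W'\oo S_\beta W$, in degree $sc$.

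For skew-symmetric matrices we have $\nu=(0,\beta)$ with $\beta_{2i-1}=\beta_{2i}$. There is cohomology exactly when $\beta_t\geq t+1$ and $\beta_{t+1}\leq t$ for some $t$, and this forces $t$ to be even, say $t=2s$. The cohomology lies in degree $2s$ and has highest weight
\[(\beta_1-1,\dots,\beta_{2s}-1,2s,\beta_{2s+1},\dots,\beta_{2h}).\]
These weights run once through $\mc{B}(s)$.

Thus for $s\geq1$ the module $H^{1+s(m-n)}_{\ol{O}_{n-1}}(S)$ has the character of $A_s$, and the module $H^{2s+1}_{\ol{O}_{2h-2}}(S)$ has the character of $B_s$. By Remark~\ref{rem:factors} they are isomorphic to $A_s$ and $B_s$. This completes the proof of the three theorems.\qed

\end{document}
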